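\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tg}{\tilde g}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{A Short Proof of the Gorodetsky--Hazan Theorem on Degenerate Whittaker Models of $\mathrm{GL}_{kn}(\mathbb{F}_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gorodetsky and Hazan expressed the twisted Jacquet module of type $(n^k)$ of a cuspidal representation of $\GL_{kn}(\F_q)$ through a tensor power of the Steinberg representation of $\GL_n(\F_q)$. We give a short proof of their theorem. We write Green's character formula as a sum over subspaces. The additive character cancels every subspace that fails to span the whole space together with the first block, and the remaining subspaces are counted directly. Prasad's theorem, which is the case $k=2$, is reproved along the way.
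\end{abstract}

\section{Introduction}

Throughout, $\F$ is the field with $q$ elements, $\F_m$ is its extension of degree $m$, and $\psi_0$ is a nontrivial additive character of $\F$. A choice of basis of $\F_m$ makes $\F_m^*$ a subgroup of $\GL_m(\F)$. A character $\theta$ of $\F_m^*$ is \emph{regular} if it has $m$ distinct Galois conjugates. It then determines an irreducible cuspidal representation $\pi_\theta$ of $\GL_m(\F)$.

Given $k,n\ge1$, let $N\subseteq\GL_{kn}(\F)$ be the group of matrices
\[
U=\begin{pmatrix}
I_n&X_1&\cdots&*\\
&I_n&\ddots&\vdots\\
&&\ddots&X_{k-1}\\
&&&I_n
\end{pmatrix},
\]
with blocks of size $n\times n$. Writing $U_{i,j}\in\F$ for the entries of $U$, define a character of $N$ by
\begin{equation}\label{psi}
\psi(U)=\psi_0\Big(\sum_{i=1}^{k-1}\mathrm{tr}\,X_i\Big)=\psi_0\Big(\sum_{j=n+1}^{kn}U_{j-n,\,j}\Big).
\end{equation}
Every non-degenerate character of $N$, that is, every character $\psi_0(\sum_i\mathrm{tr}\,A_iX_i)$ with invertible $A_i$, is conjugate to $\psi$ under a block diagonal matrix. So it is enough to treat $\psi$.

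For $g\in\GL_n(\F)$, the matrix $\tg=\mathrm{diag}(g,\ldots,g)\in\GL_{kn}(\F)$ normalizes $N$ and preserves $\psi$. Let $\theta$ be a regular character of $\F_{kn}^*$ and put $\pi=\pi_\theta$. Through $g\mapsto\tg$, the group $\GL_n(\F)$ acts on the \emph{twisted Jacquet module}
\[
\pi_{k,N,\psi}=\{v\in\pi \mid \pi(U)v=\psi(U)v\text{ for all }U\in N\}.
\]

Prasad \cite[Thm.~1]{Pra} showed that $\pi_{2,N,\psi}$ is induced from the restriction of $\theta$ to $\F_n^*$. Hazan treated $k=3$ in his thesis, and Gorodetsky and Hazan \cite{GH} settled the general case. Here is their result, in which $\St$ stands both for the Steinberg representation of $\GL_n(\F)$ and for its character.

\begin{mainthm}[Gorodetsky--Hazan]\label{main}
Let $k,n\ge1$, let $\theta$ be a regular character of $\F_{kn}^*$, and let $\chi$ be its restriction to $\F_n^*$.
\begin{itemize}
\item[(I)] If $\chi$ is regular, then $\pi_{k,N,\psi}\cong\pi_\chi\otimes\St^{\otimes(k-1)}$.
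\item[(II)] If $k\ge2$, then $\pi_{k,N,\psi}\cong\big(\Ind_{\F_n^*}^{\GL_n(\F)}\chi\big)\otimes\St^{\otimes(k-2)}$, whether or not $\chi$ is regular.
\end{itemize}
\end{mainthm}

Part (I) is \cite[Thm.~1]{GH}, where the regularity of $\chi$ is tacit. It is not automatic: for $k=n=2$, a character $\theta$ of order $q^2+1$ is regular and has $\chi=1$. Part (II) is implicit in \cite{GH}, and was stated by Balasubramanian, Kaipa and Khurana \cite[\S2]{BKK}. Their paper extends Prasad's theorem in a different direction, to all maximal parabolic subgroups and all characters of their unipotent radicals.

The only earlier proof for general $k$ that we know of is the one in \cite{GH}. It starts from Green's formula for the character of $\pi_\theta$ and sorts the elements of $N$ by the ranks of their blocks. The resulting sums are evaluated by means of the $q$-Chu--Vandermonde identity, the enumeration of matrices of given rank, a multi-parameter identity for block triangular matrices, and an exponential sum computed by Prasad. The passage from the dimension to the other character values uses coordinates adapted to a Jordan form over $\F_n$.

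Our proof has the same starting point but needs none of these tools. Its only outside inputs are the classical formulas for the characters of $\pi_\theta$ and $\St$, both of which are also used in \cite{GH}. The new step is to expand Green's formula over subspaces \emph{before} summing over $N$. For $k\ge2$, only semisimple elements of the coset $\tg N$ survive, and these form a single orbit under conjugation by $N$.

\subsection{Structure of paper}

In \S\ref{prelim} we recall the two character formulas and prove the elementary lemmas that we need. In \S\ref{char} we calculate the character $\Theta_{k,N,\psi}$ of $\pi_{k,N,\psi}$. One computation gives both \cite[Thm.~2]{GH} and \cite[Thm.~3]{GH}, in the following form.

\begin{mainthm}\label{charthm}
Let $k\ge2$ and $g\in\GL_n(\F)$.
\begin{itemize}
\item[(I)] If the minimal polynomial of $g$ is reducible, then $\Theta_{k,N,\psi}(g)=0$.
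\item[(II)] Suppose that the minimal polynomial $f$ of $g$ is irreducible of degree $d$. With $e=n/d$ and $Q=q^d$,
\[
\Theta_{k,N,\psi}(g)=(-1)^{k(n-e)}\,Q^{(k-1)\binom e2}\Big[\sum_{f(\lambda)=0}\theta(\lambda)\Big]\prod_{i=1}^{e-1}(Q^i-1).
\]
\end{itemize}
In particular, $\dim\pi_{k,N,\psi}=q^{(k-1)\binom n2}\prod_{i=1}^{n-1}(q^i-1)$.
\end{mainthm}

Theorem~\ref{main} follows in \S\ref{mainproof} by comparing characters. The last section is a supplement, not needed for Theorem~\ref{main}. It gives a short derivation of the remaining theorem of Gorodetsky and Hazan, \cite[Thm.~4]{GH}. For divisors $\ell$ and $m$ of $n$, and with $\mu$ the M\"obius function, put
\begin{equation}\label{adef}
b_m=(-1)^{k(n-\frac nm)}q^{(k-2)\frac n2(\frac nm-1)},\qquad
a_\ell=\frac{q^\ell-1}{q^n-1}\sum_{m:\ \ell\mid m\mid n}\mu\Big(\frac m\ell\Big)b_m.
\end{equation}

\begin{mainthm}\label{decomp}
Let $k\ge2$. The numbers $a_\ell$ are integers, and as virtual representations
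\[
\pi_{k,N,\psi}=\sum_{\ell\mid n}a_\ell\cdot\Ind_{\F_\ell^*}^{\GL_n(\F)}\big(\theta|_{\F_\ell^*}\big).
\]
If $k=2$ then $a_\ell=\delta_{\ell,n}$, and if $k>2$ then $(-1)^{k(n-n/\ell)}a_\ell>0$.
\end{mainthm}

\section{Preliminaries}\label{prelim}

We write $(x;Q)_t=\prod_{i=0}^{t-1}(1-xQ^i)$. The letter $f$ always denotes a monic irreducible polynomial over $\F$, and we set
\[
d=\deg f,\qquad E=\F[X]/(f),\qquad Q=|E|=q^d.
\]
If $h$ is a square matrix over $\F$, then $\ker f(h)$ is an $E$-vector space on which $X$ acts as $h$. Its $E$-subspaces are its $h$-stable $\F$-subspaces. We put
\[
t(h)=\dim_E\ker f(h).
\]

\subsection{Cuspidal representations}

For any character $\chi$ of $\F_m^*$, regular or not, define a class function $\Theta_\chi$ on $\GL_m(\F)$ as follows. If the characteristic polynomial of $h$ is a power of an irreducible polynomial $f$, then $d\mid m$ and $t(h)\ge1$, and we set
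\begin{equation}\label{green}
\Theta_\chi(h)=(-1)^{m-1}\Big[\sum_{f(\lambda)=0}\chi(\lambda)\Big](Q;Q)_{t(h)-1},
\end{equation}
where $\lambda$ runs over the $d$ roots of $f$ in $\F_m$. For all other $h$ we set $\Theta_\chi(h)=0$.

\begin{thm}[{Green \cite{Gre}; in this form, \cite[Thm.~2]{Pra}}]\label{greenthm}
If $\chi$ is regular, then $\Theta_\chi$ is the character of $\pi_\chi$.
\end{thm}

The formula is usually written with $\dim_{\F_m}\ker(h-\lambda I)$ in place of $t(h)$. The two numbers agree, because over $\F_m$ the space $\ker f(h)$ splits into $d$ Galois conjugate eigenspaces.

\subsection{The Steinberg character and induced characters}

The character $\St$ vanishes at non-semisimple elements. At a semisimple element whose centralizer $C\subseteq\GL_n(\F)$ has $\F$-rank $r$, its value is $(-1)^{n-r}|C|_p$, where $|C|_p$ is the largest power of $p=\mathrm{char}\,\F$ dividing $|C|$ \cite[Thm.~6.5.9]{Car}.

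Suppose that $g\in\GL_n(\F)$ has irreducible minimal polynomial $f$, and put $e=n/d$. Then $t(g)=e$, and the centralizer of $g$ is $\GL_e(E)$, of $\F$-rank $e$. Thus, for any character $\chi$ of $\F_n^*$,
\begin{equation}\label{values}
\St(g)=(-1)^{n-e}Q^{\binom e2},\qquad
\Theta_\chi(g)=(-1)^{n-e}\Big[\sum_{f(\lambda)=0}\chi(\lambda)\Big]\prod_{i=1}^{e-1}(Q^i-1).
\end{equation}
The next fact is well known; see \cite[Prop.~7.3]{DL} and \cite[\S2]{BKK}.

\begin{lem}\label{ind}
The product $\Theta_\chi\cdot\St$ vanishes at elements with reducible minimal polynomial. It is the character of $\Ind_{\F_n^*}^{\GL_n(\F)}\chi$.
\end{lem}

\begin{proof}
Suppose that the minimal polynomial of $g$ is reducible. If it has two distinct irreducible factors then $\Theta_\chi(g)=0$, and if it has a repeated factor then $\St(g)=0$. The induced character vanishes as well, since $g$ has no conjugate in $\F_n^*$.

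If the minimal polynomial $f$ is irreducible, the conjugates of $g$ in $\F_n^*$ are the roots of $f$. The induced character at $g$ is then $\sum_{f(\lambda)=0}\chi(\lambda)$ times
\[
\frac{|\GL_e(E)|}{q^n-1}=Q^{\binom e2}\prod_{i=1}^{e-1}(Q^i-1),
\]
in agreement with \eqref{values}.
\end{proof}

\subsection{On the group $N$}

Let $V=\F^{kn}$, and let $V_i$ be the span of the first $in$ standard basis vectors. Then $N$ consists of the maps that preserve each $V_i$ and induce the identity on each $V_i/V_{i-1}$.

\begin{lem}\label{cancel}
If $W\subseteq V$ is a subspace with $W+V_1\ne V$, then some $U_0\in N$ fixes $W$ pointwise and has $\psi(U_0)\ne1$.
\end{lem}

\begin{proof}
Choose a nonzero row vector $y$ that annihilates $W+V_1$, and let $y_j$ be its first nonzero entry. Then $j>n$, and after scaling $y$ we may assume that $\psi_0(y_j)\ne1$. Let $U_0$ be the identity matrix with $y$ added to row $j-n$. The entries that change lie in columns $j,\ldots,kn$, hence above the diagonal blocks, so $U_0\in N$. It fixes $W$ pointwise, and $\psi(U_0)=\psi_0(y_j)$ by \eqref{psi}.
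\end{proof}

The conjugacy argument in the next proof is a linear-algebra instance of the Schur--Zassenhaus theorem.

\begin{lem}\label{orbit}
Let $g\in\GL_n(\F)$ satisfy $f(g)=0$, and put $e=n/d$. There are exactly $|N|\,Q^{-\binom k2e^2}$ elements $U\in N$ with $f(\tg U)=0$, and all of them have $\psi(U)=1$.
\end{lem}

\begin{proof}
Let $h=\tg U$ satisfy $f(h)=0$. Then $\tg$ and $h$ give $V$ two structures of $E$-vector space. The $V_i$ are subspaces for both, and the two structures agree on each $V_i/V_{i-1}$. Lifting $E$-bases of these quotients, we get a basis of $V$ for both structures. Let $R$ be the $E$-linear map from the first structure to the second that fixes this basis. Then $R\in N$ and $h=R\tg R^{-1}$. Hence $\psi(U)=\psi(\tg^{-1}R\tg)\psi(R)^{-1}=1$.

Conversely, every $N$-conjugate of $\tg$ lies in $\tg N$ and is annihilated by $f$. So the number we want is the index of the centralizer of $\tg$ in $N$. An element of $N$ commutes with $\tg$ exactly when its $\binom k2$ blocks above the diagonal commute with $g$, that is, lie in $\mathrm{End}_E(\F^n)\cong M_e(E)$. The centralizer therefore has order $Q^{\binom k2e^2}$.
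\end{proof}

\subsection{A sum over subspaces}

Let $x$ be an indeterminate, and put $c_j=(-x)^jQ^{\binom j2}$.

\begin{lem}\label{count}
Let $L\subseteq K$ be $E$-vector spaces of dimensions $e$ and $t$. With $W$ running over $E$-subspaces of $K$,
\begin{align}
\sum_{W}c_{\dim_E W}&=(x;Q)_t,\label{all}\\
\sum_{W:\ W+L=K}c_{\dim_E W}&=(-x)^{t-e}\,Q^{\binom t2-\binom e2}\,(x;Q)_e.\label{supp}
\end{align}
\end{lem}

\begin{proof}
Write $S_t$ for the left side of \eqref{all}, and let $r=t-e$. Fix $W'\subseteq L$ of dimension $j$. The subspaces $W$ with $W+L=K$ and $W\cap L=W'$ correspond to the complements of $L/W'$ in $K/W'$. There are $Q^{r(e-j)}$ of them, each of dimension $j+r$, so together they contribute
\[
Q^{r(e-j)}c_{j+r}=(-x)^rQ^{\binom r2+re}c_j=(-x)^rQ^{\binom t2-\binom e2}c_j.
\]
Summing over $W'$, we find that the left side of \eqref{supp} is $(-x)^rQ^{\binom t2-\binom e2}S_e$.

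If $L$ is a hyperplane, each $W$ satisfies exactly one of $W\subseteq L$ and $W+L=K$. This gives $S_t=(1-xQ^{t-1})S_{t-1}$. As $S_0=1$, both identities follow.
\end{proof}

\begin{rem}
Identity \eqref{all} is the finite $q$-binomial theorem, and counting supplements is a classical way to find the M\"obius function of the lattice of subspaces \cite{Rot}. The link between the factor $(q;q)_{t-1}$ in Green's formula and subspaces of an eigenspace is also known, from the theory of the Hall algebra; see \cite[\S4.9]{GR}. Our contribution is to combine this expansion with Lemma~\ref{cancel}.
\end{rem}

\section{Calculation of the Character}\label{char}

This section proves Theorem~\ref{charthm}, so $k\ge2$. The operator $|N|^{-1}\sum_U\overline\psi(U)\pi(U)$ projects $\pi$ onto $\pi_{k,N,\psi}$. By Theorem~\ref{greenthm},
\[
\Theta_{k,N,\psi}(g)=\frac1{|N|}\sum_{U\in N}\overline\psi(U)\,\Theta_\theta(\tg U).
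\]
The characteristic polynomial of $\tg U$ is the $k$-th power of that of $g$. Hence every term vanishes unless the characteristic polynomial of $g$ is $f^e$, with $f$ irreducible and $n=de$. We assume this from now on, and define
\[
A(x)=\frac1{|N|}\sum_{U\in N}\overline\psi(U)\,(x;Q)_{t(\tg U)}.
\]
For $t\ge1$, the polynomial $(x;Q)_t/(1-x)$ takes the value $(Q;Q)_{t-1}$ at $x=1$. So \eqref{green} gives
\begin{equation}\label{fromA}
\Theta_{k,N,\psi}(g)=(-1)^{kn-1}\Big[\sum_{f(\lambda)=0}\theta(\lambda)\Big]\cdot\frac{A(x)}{1-x}\bigg|_{x=1}.
\end{equation}

\subsection{Expansion over subspaces}

For an $\F$-subspace $W\subseteq V$ of dimension divisible by $d$, let
\[
N(W)=\{U\in N\mid \tg UW=W\text{ and }f(\tg U)W=0\}.
\]
Thus $U\in N(W)$ exactly when $W$ is an $E$-subspace of $\ker f(\tg U)$. We apply \eqref{all} to each of these kernels and exchange the order of summation:
\begin{equation}\label{expand}
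A(x)=\frac1{|N|}\sum_{W}c_{(\dim_\F W)/d}\sum_{U\in N(W)}\overline\psi(U).
\end{equation}

Suppose that $W+V_1\ne V$, and take $U_0$ from Lemma~\ref{cancel}. Whether $U$ belongs to $N(W)$ depends only on the restriction of $U$ to $W$, so $N(W)U_0=N(W)$. The inner sum in \eqref{expand} is therefore unchanged when multiplied by $\overline\psi(U_0)\ne1$, and must be zero. Hence \emph{we may restrict \eqref{expand} to the subspaces with $W+V_1=V$.}

For these subspaces we claim that
\begin{equation}\label{rigid}
U\in N(W)\quad\Longrightarrow\quad f(g)=0\ \text{ and }\ f(\tg U)=0.
\end{equation}
Indeed, put $h=\tg U$. Since $f(h)W=0$, we have $f(h)V=f(h)V_1\subseteq V_1$. So all block rows of $f(h)$ after the first are zero. Its second diagonal block is $f(g)$, whence $f(g)=0$. As $h$ acts on $V_1$ by $g$, it follows that $f(h)V=f(h)V_1=0$.

\subsection{Character at a non-semisimple element}

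If $f(g)\ne0$, then by \eqref{rigid} no terms remain in \eqref{expand}. Thus $A(x)=0$ and $\Theta_{k,N,\psi}(g)=0$. This completes the proof of part (I).

\subsection{Character at a semisimple element}

Let $f(g)=0$. By \eqref{rigid}, only elements $U$ with $f(\tg U)=0$ occur in the restricted sum. Each such $U$ makes $V$ an $E$-vector space of dimension $ke$, in which $V_1$ is a subspace of dimension $e$. The subspaces $W$ that occur with $U$ are precisely the $E$-subspaces with $W+V_1=V$. We sum over $W$ by \eqref{supp}, and then over $U$ by Lemma~\ref{orbit}:
\[
A(x)=Q^{-\binom k2e^2}\cdot(-x)^{(k-1)e}\,Q^{\binom{ke}2-\binom e2}\,(x;Q)_e.
\]
Since $\binom{ke}2=k\binom e2+\binom k2e^2$, this says that
\[
A(x)=\Big((-x)^eQ^{\binom e2}\Big)^{k-1}(x;Q)_e.
\]
Consequently
\[
\frac{A(x)}{1-x}\bigg|_{x=1}=(-1)^{ke-1}Q^{(k-1)\binom e2}\prod_{i=1}^{e-1}(Q^i-1),
\]
and \eqref{fromA} gives part (II). The dimension is the value at $g=I_n$. \qed

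\section{Proof of Theorem \ref{main}}\label{mainproof}

For $k=1$ the group $N$ is trivial and there is nothing to prove. For $k\ge2$ we have
\begin{equation}\label{final}
\Theta_{k,N,\psi}=\Theta_\chi\cdot\St^{k-1}.
\end{equation}
Indeed, at an element with reducible minimal polynomial both sides vanish, by Theorem~\ref{charthm}(I) and Lemma~\ref{ind}. At any other element they agree by Theorem~\ref{charthm}(II) and \eqref{values}. Now part (I) follows from \eqref{final} and Theorem~\ref{greenthm}, and part (II) from \eqref{final} and Lemma~\ref{ind}. \qed

\section{Proof of Theorem \ref{decomp}}

Let $T=\F_n^*$. For $\ell\mid n$, let $\rho_\ell$ be the character of $\Ind_{\F_\ell^*}^T1$. It equals $(q^n-1)/(q^\ell-1)$ on $\F_\ell^*$ and vanishes elsewhere. If $\lambda\in T$ has degree $d$ over $\F$, then by \eqref{adef} and \eqref{values},
\[
\sum_{\ell\mid n}a_\ell\rho_\ell(\lambda)=\sum_{\ell,m:\ d\mid\ell\mid m\mid n}\mu\Big(\frac m\ell\Big)b_m=b_d=\St(\lambda)^{k-2}.
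\]
So $\St^{k-2}|_T=\sum_\ell a_\ell\rho_\ell$. Multiply this by $\chi$ and induce to $\GL_n(\F)$. The projection formula and Theorem~\ref{main}(II) give the stated decomposition.

As $T$ is cyclic, for each $\ell\mid n$ it has a character with kernel $\F_\ell^*$. This character occurs once in $\rho_j$ if $j\mid\ell$, and does not occur otherwise. Its multiplicity in $\St^{k-2}|_T$ is therefore $\sum_{j\mid\ell}a_j$. These sums are integers, and by induction so is each $a_\ell$.

If $k=2$, all the $b_m$ equal $1$, so $a_\ell=\delta_{\ell,n}$. Let $k>2$. For $n=1$ we have $a_1=1$. For $n\ge2$, the numbers $|b_m|$ are distinct powers of $q^{(k-2)n/2}\ge2$. In the sum defining $a_\ell$, the largest of them is $|b_\ell|$, and it exceeds the sum of the others. Hence $a_\ell$ is nonzero and has the sign of $b_\ell$. \qed

\end{document}
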